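\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal E}
\newcommand{\An}{\mathcal A}
\newcommand{\bd}{\bar\delta}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The exact rate of escape from colander sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the logarithmic asymptotics, including the leading constant, of the largest harmonic measure of the outer boundary of a colander set, and of the slowest growth of a subharmonic function with a recurrent zero set. Gl\"ucksam estimated both up to constant factors in the exponent, under two additional hypotheses. We need neither hypothesis. When the relative size of the set tends to zero, the answer is the radial solution of an explicit Schr\"odinger equation, and in a wide range it is accurate up to a bounded factor.
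\end{abstract}

\section{Introduction}
Let $d\ge2$. Put $k(t)=\log(1/t)$ if $d=2$ and $k(t)=t^{2-d}$ if $d\ge3$. The potential and the energy of a measure are $U^\mu(x)=\int k(|x-z|)\,d\mu(z)$ and $I(\mu)=\int U^\mu d\mu$. The capacity of a compact set $K$ is defined by $k(\mathcal C(K))=\min I(\mu)$, over probability measures on $K$. For other sets we use inner capacity. A ball of radius $r$ has capacity $r$.

Call a pair $(\eps,R)$ \emph{admissible} if $\eps:[0,\infty)\to(0,1)$ is non-increasing and $R:[0,\infty)\to(0,\infty)$ is continuous, concave, non-decreasing and $o(t)$. Following Gl\"ucksam \cite{G}, a closed set $E$ is \emph{$(\eps,R)$-recurrent} if
\[
\mathcal C\big(E\cap B(x,R(|x|))\big)>\eps(|x|)R(|x|)\qquad\text{for all }x\in\R^d,
\]
and the sets $B_\rho\setminus E$, where $B_\rho=B(0,\rho)$, are then \emph{colander sets}. We study
\[
W(\rho)=\sup\{\omega(0,\partial B_\rho;B_\rho\setminus E):\ E\text{ is $(\eps,R)$-recurrent}\},
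\]
the best chance that Brownian motion has of reaching $\partial B_\rho$ before meeting a recurrent set. We also ask how slowly $M_u(\rho)=\max_{|x|\le\rho}u$ can grow if $u$ is subharmonic and its zero set $Z_u=\{u\le0\}$ is recurrent.

The second question comes from the work of Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS}. The best previous results that we know are those of \cite{G}, which are stated in terms of
\[
\varphi(t)=\frac1{R(t)\sqrt{k(\eps(t))}}.
\]
If $\liminf t\varphi(t)>1$, then $W(\rho)\le C\exp(-c\int_1^\rho\varphi)$. If $(1/\varphi)'$ is bounded, the reverse inequality holds with other constants. There are corresponding bounds for $M_u$. The range between these hypotheses and thinness at infinity is pointed out in \cite{G} as a gap. At the thin end, Carroll and Ortega-Cerd\`a \cite{CO} gave an integral test for regularly located balls in $\R^d$, $d\ge3$, to be avoidable. In related problems, Maz'ya and Shubin \cite{MS} estimated the bottom of the Dirichlet spectrum under a capacity condition of this kind, and Ammari and Thalhammer \cite{AT} proved exponential upper and lower bounds for the capacitance matrix of relatively dense balls. In these two works the upper and lower constants also differ.

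\subsection{Results}
Set
\[
\kappa=d\max\{1,d-2\},\qquad V=\kappa\varphi^2,\qquad \eps_\infty=\lim_{t\to\infty}\eps(t),
\]
and let $y$ be the solution of
\begin{equation}\label{eq:y}
y''+\frac{d-1}t\,y'=Vy,\qquad y(0)=1,\quad y'(0)=0.
\end{equation}
For $0<s<1$ let $W_s$ be the function $W$ of the constant pair $(s,1)$. We show in Section \ref{sec:pos} that the limit $\lambda_d(s)=-\lim_{L\to\infty}L^{-1}\log W_s(L)$ exists and is positive and finite. Define
\[
\Phi(\rho)=\begin{cases}\log y(\rho),&\eps_\infty=0,\\[2pt]
\lambda_d(\eps_\infty)\displaystyle\int_0^\rho\frac{dt}{R(t)},&\eps_\infty>0.\end{cases}
\]
Below, $o(1)$ and $O(1)$ refer to $\rho\to\infty$. They may depend on $d$, on the pair, and in Theorem \ref{thm:f}(A) on $u$.

\begin{thm}\label{thm:f}
Let $(\eps,R)$ be any admissible pair.
\begin{itemize}
\item[(A)] If $u$ is subharmonic in $\R^d$, positive somewhere, and $u\le0$ on a recurrent set, then
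\[
\log M_u(\rho)\ge(1-o(1))\Phi(\rho)-O(1).
\]
\item[(B)] There is a continuous subharmonic $u\ge0$ with a recurrent zero set, $u(0)=1$, and
\[
\log M_u(\rho)\le(1+o(1))\Phi(\rho)+O(1).
\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:m}
Let $(\eps,R)$ be any admissible pair.
\begin{itemize}
\item[(A)] $-\log W(\rho)\ge(1-o(1))\Phi(\rho)-O(1)$.
\item[(B)] There is a recurrent set $E$, independent of $\rho$, with
\[
-\log\omega(0,\partial B_\rho;B_\rho\setminus E)\le(1+o(1))\Phi(\rho)+O(1).
\]
\end{itemize}
\end{thm}

For small $\eps_\infty$ we have an explicit error term. Let
\[
\delta(t)=\eps(t)+\frac1{\sqrt{k(\eps(t))}}+\frac{R(t)}t,\qquad
\Err(\rho)=\int_1^\rho\delta(t)\,\frac{y'(t)}{y(t)}\,dt.
\]

\begin{thm}\label{thm:e}
There are $s_d,A_d>0$, depending only on $d$, such that if $\eps_\infty<s_d$, then parts (A) and (B) of both theorems hold with $(1\pm o(1))\Phi$ replaced by $\log y\pm A_d\Err$. In particular,
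\[
|\log W(\rho)+\log y(\rho)|\le A_d\,\Err(\rho)+O(1).
\]
\end{thm}

Applied to constant pairs, this gives
\[
\lambda_d(s)=\sqrt{\kappa/k(s)}\,\big(1+O(s+k(s)^{-1/2})\big),\qquad s\to0.
\]
We do not have a closed formula for $\lambda_d(s)$ at a fixed $s$, and we do not claim that the error term $\Err$ is optimal. When $\eps_\infty=0$, the rate can be read off from $\varphi$.

\begin{cor}\label{cor}
Suppose that $\eps_\infty=0$.
\begin{itemize}
\item[(i)] If $t\varphi(t)\to\infty$, then $\Phi(\rho)=(\sqrt\kappa+o(1))\int_1^\rho\varphi$.
\item[(ii)] If $t\varphi(t)\to b\in(0,\infty)$, then $W(\rho)=\rho^{-\alpha+o(1)}$, where $\alpha>0$ and $\alpha(\alpha+d-2)=\kappa b^2$.
\item[(iii)] If $d\ge3$, then $\Phi(\rho)\asymp\int_0^\rho\min\{\varphi,t\varphi^2\}\,dt$, with constants depending only on $d$. If also $t\varphi(t)\to0$, then $\Phi(\rho)=(d+o(1))\int_0^\rho t\varphi^2dt+O(1)$.
\item[(iv)] If $d=2$, then $\Phi(\rho)\ge\log\log\rho-O(1)$ and $\Phi(\rho)\ge(\sqrt2-o(1))\int_1^\rho\varphi$.
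\end{itemize}
\end{cor}

\begin{rmk}
In the plane, therefore, the bound $W\le C\exp(-c\int_1^\rho\varphi)$ of \cite{G} holds for every admissible pair. For $d\ge3$ it does not: where $t\varphi<1$ the correct integrand is $t\varphi^2$. For instance, if $R=1$ and $\varphi=1/(t\log t)$ for large $t$, then $W$ is bounded below although $\int^\infty\varphi=\infty$. This agrees with the test of \cite{CO}.
\end{rmk}

\begin{rmk}
If $\Err$ is bounded, then $W\asymp1/y$. Take $R=1$. If $\varphi=b/t$ for large $t$, then $W(\rho)\asymp\rho^{-\alpha}$ with $\alpha$ as in (ii). If $d=3$ and $\eps=t^{-a}$ for large $t$, with $1<a<2$, then \eqref{eq:y} reduces to Bessel's equation and
\[
W(\rho)\asymp\rho^{1-a/4}\exp\Big(-\frac{2\sqrt3}{2-a}\,\rho^{1-a/2}\Big).
\]
\end{rmk}

\subsection{Overview: methods and tools}
As in \cite{G}, each part (B) for harmonic measure follows from the one for functions, because
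\begin{equation}\label{eq:two}
u(0)\le M_u(\rho)\,\omega(0,\partial B_\rho;B_\rho\setminus Z_u).
\end{equation}
If $\eps_\infty=0$, then $\delta\to0$ and $\Err=o(\log y)+O(1)$, so Theorem \ref{thm:e} implies Theorems \ref{thm:f} and \ref{thm:m}. Three tasks remain.

\paragraph{Parts (A) of Theorem \ref{thm:e} (Section \ref{sec:low}).}
It is classical that many small, well separated holes act like a potential equal to their capacity per unit volume \cite{RT,CM}. A recurrent set has no such structure. We average the equilibrium measures of its pieces over \emph{all} centres $x$, which avoids the loss caused by a covering, and obtain a one-sided comparison of energies with asymptotically sharp constant. Carleman's method \cite{Ca} turns this into a growth estimate.

\paragraph{Parts (B) of Theorem \ref{thm:e} (Section \ref{sec:con}).}
The idea of spending the Laplacian of a radial function to create zeros is taken from \cite{G}. We spend almost all of it, on holes whose spacing is much smaller than $R$.

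\paragraph{The case $\eps_\infty>0$ (Section \ref{sec:pos}).}
The constant $\lambda_d$ comes from subadditivity, as do the Lyapunov exponents for random obstacles \cite{Sz}. The main work is to join almost extremal configurations into one recurrent set, at a negligible cost and without losing capacity.

\medskip
The facts about equation \eqref{eq:y}, including Corollary \ref{cor}, are proved in the appendix.

\section{A lower bound for the growth}\label{sec:low}
\subsection{Notation and preliminaries}
We have $-\Delta U^\mu=c_d\mu$ with $c_d=\kappa|B_1|$. We write $\mu(f)=\int f\,d\mu$ and regard functions of $t$ as radial functions on $\R^d$. Put
\[
\eta=1/k(\eps),\qquad R_x=R(|x|),\qquad B^x=B(x,R_x),
\]
so that $V=\kappa\eta/R^2$. The functions $V$, $R(t)/t$ and $\delta$ are non-increasing. The letter $C$ denotes constants depending only on $d$.

In this section $\eps_\infty<s_d$. Taking $s_d$ small, we can fix $t_0\ge1$ such that $\delta(t_0)$ is below any required constant depending on $d$. Let $\bd(t)=\delta(\max\{t_0,t/2\})$. The ratio $R(t')/R(t)$ lies between $1$ and $t'/t$. Hence, if $|x|,|x'|\ge t_0$ and $5B^x$ meets $5B^{x'}$, then
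\begin{equation}\label{eq:slow}
|R_{x'}/R_x-1|\le C\bd(x),\qquad \delta(x')\le\bd(z)\quad\text{for }z\in5B^x.
\end{equation}
Define
\[
p=\frac{y'}y,\qquad g=\Big(p+\frac{d-2}t\Big)^{-1}.
\]
Then $p'+\frac{d-1}tp+p^2=V$. Differential relations are understood almost everywhere.

\begin{lem}\label{lem:ode}
The following hold; (a)--(d) are valid for every admissible pair.
\begin{itemize}
\item[(a)] $p(t)/t$ is non-increasing, $tp\le2\log y$, $V\le p^2+dp/t$, and $RV\le C\delta p$.
\item[(b)] $p(t)\le\sqrt{V(t/2)}+2/t$.
\item[(c)] $Vg=p+(\log(tp+d-2))'$, and $(\log g)'\le p+1/t$.
\item[(d)] If $b\ge0$ and $(t^{d-1}y^2D)'\le t^{d-1}y^2b$ for $t\ge t_1>0$, then $\int_{t_1}^\rho D\le\int_{t_1}^\rho bg+O(1)$.
\item[(e)] $\int_{t_0}^\rho\bd\,(p^2+V)g\le16\,\Err(\rho)+O(1)$.
\end{itemize}
\end{lem}

We use the standard facts that a non-negative subharmonic function is a quasi-continuous element of $H^1_{\rm loc}$, and that measures of finite energy do not charge polar sets. Sobolev functions are always taken quasi-continuous.

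\subsection{Comparison of energies}
For $r\ge4t_0$ let $\An=\{t_0\le|x|\le r-3R(r)\}$, $V_r=V\mathbf 1_\An$ and $\mathcal D(f)=\int_{B_r}|\nabla f|^2$.

\begin{prop}\label{prop:en}
Let $u\ge0$ be subharmonic near $\overline{B_r}$ and vanish quasi-everywhere on $E\cap B_r$, where $E$ is recurrent. Let $v$ solve $\Delta v=V_rv$ in $B_r$, with $v-u\in H^1_0(B_r)$. Then, for a constant $C_0=C_0(d)$,
\[
\mathcal D(u)\ge\int_{B_r}(1-C_0\bd)\,(|\nabla v|^2+V_rv^2).
\]
\end{prop}

\begin{proof}
The function $v$ is bounded, non-negative and $C^1$ in $B_r$. For $x\in\An$ let $\nu_x$ be the equilibrium measure of a compact subset of $E\cap B^x$ of capacity greater than $\eps(x)R_x$. The choice is measurable if we take the first suitable set in a list of the intersections of $E$ with closed rational balls. By Frostman's theorem, $U^{\nu_x}\le k(\eps(x)R_x)$ everywhere.

Let $G_x$ be the Green function of $2B^x$, with singularity $k$, extended by zero. Put $h_x=c_d^{-1}\int G_x(\cdot,\zeta)\,d\nu_x(\zeta)$. Then
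\begin{equation}\label{eq:hx}
\int\nabla h_x\cdot\nabla f=\nu_x(f)-\beta_x(f),\qquad f\in H^1(B_r),
\end{equation}
where $\beta_x$ is the balayage of $\nu_x$ onto $\partial(2B^x)$. It is a probability measure with density at most $CR_x^{1-d}$. For $z,\zeta\in2B^x$,
\begin{equation}\label{eq:G}
G_x(z,\zeta)\le R_x^{2-d}\big(2+k(|z-\zeta|/R_x)\big).
\end{equation}
Define three elements of $H_0^1(B_r)$:
\[
w=v-u,\qquad \Psi=\int_\An V(x)v(x)h_x\,dx\ge0,\qquad f=w-\Psi.
\]
The equation for $v$ gives $\mathcal D(u)=\mathcal D(v)+2\int_\An Vvw+\mathcal D(w)$. Also $\mathcal D(w)=\mathcal D(f)+2\int\nabla w\cdot\nabla\Psi-\mathcal D(\Psi)$. Since $u=0$ $\nu_x$-almost everywhere, $\nu_x(w)=\nu_x(v)$. Using \eqref{eq:hx} and $\Psi\ge0$, we get
\begin{equation}\label{eq:id}
\mathcal D(u)\ge\mathcal D(v)+\mathcal D(f)-\mathcal D(\Psi)
+2\int_\An Vv\,\Big[\nu_x(v)+\big(f(x)-\beta_x(f)\big)-\beta_x(\Psi)\Big]dx.
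\end{equation}
We estimate four terms.

\emph{Step 1: the term $\mathcal D(\Psi)$.} We first show that
\begin{equation}\label{eq:S}
S(z):=\int_\An V(x')h_{x'}(z)\,dx'\le1+C\bd(x)\qquad(x\in\An,\ z\in B^x).
\end{equation}
Let $\bar\eps,\bar\eta$ be the values of $\eps,\eta$ at $\max\{t_0,|x|/2\}$. Define the non-increasing function
\[
\psi(t)=\begin{cases}2\bar\eta+1,&t\le1,\\ 2\bar\eta+\min\{1,\bar\eta\,k(t-1)\},&1<t<2,\\0,&t\ge2.\end{cases}
\]
Combine \eqref{eq:G} with Frostman's bound, and also with $|z-\zeta|\ge|z-x'|-R_{x'}$ for $\zeta\in\supp\nu_{x'}$. Since $V/c_d=\eta/(|B_1|R^2)$, this gives
\[
V(x')h_{x'}(z)\le\frac{\psi(|z-x'|/R_{x'})}{|B_1|R_{x'}^d}.
\]
By \eqref{eq:slow},
\[
S(z)\le(1+C\bd(x))\Big(1+C\bar\eta+C\int_0^1\min\{1,\bar\eta\,k(t)\}\,dt\Big).
\]
The last integral is at most $\bar\eta$ if $d=2$, at most $2\sqrt{\bar\eta}$ if $d=3$, and at most $2\bar\eps$ if $d\ge4$. This proves \eqref{eq:S}.

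The kernel $K(x,x')=(\int\nabla h_x\cdot\nabla h_{x'})^+$ is symmetric, and $K(x,x')\le\nu_x(h_{x'})$ by \eqref{eq:hx}. From $0\le2v(x)v(x')\le v(x)^2+v(x')^2$ we obtain
\[
\mathcal D(\Psi)\le\iint_{\An\times\An}V(x)V(x')K(x,x')v(x)^2\le\int_\An Vv^2\,\nu_x(S)\,dx\le\int_\An(1+C\bd)Vv^2.
\]

\emph{Step 2: the term $\beta_x(\Psi)$.} By \eqref{eq:G} and the bound on the density of $\beta_x$, we have $\beta_x(h_{x'})\le CR_x^{2-d}$. This quantity vanishes unless $2B^x$ meets $2B^{x'}$. The same inequality for $v(x)v(x')$, together with \eqref{eq:slow}, gives
\[
\int_\An Vv\,\beta_x(\Psi)\,dx\le C\int_\An\bd\,Vv^2.
\]

\emph{Step 3: the term $f(x)-\beta_x(f)$.} Extend $f$ by zero. Cover $\An$ by balls $B^{x_i}$, $x_i\in\An$, such that the balls $5B^{x_i}$ have overlap at most $C$. Let $f_i$ be the mean of $f$ over $5B^{x_i}$. The Poincar\'e and trace inequalities give, for $x\in B^{x_i}\cap\An$,
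\[
R_{x_i}^{-d}\int_{B^{x_i}}|f-f_i|^2+|\beta_x(f)-f_i|^2\le CR_{x_i}^{2-d}\int_{5B^{x_i}}|\nabla f|^2.
\]
Hence $\int_\An R_x^{-2}|f(x)-\beta_x(f)|^2dx\le C\mathcal D(f)$. As $R^2V=\kappa\eta$, it follows that
\[
2\int_\An Vv\,|f(x)-\beta_x(f)|\,dx\le\mathcal D(f)+C\int_\An\eta Vv^2.
\]

\emph{Step 4: the term $\nu_x(v)$.} In $2B^x$ we have $0\le R_x^2V_r\le C\bd(x)$. Harnack's inequality gives $v\le Cv(x)$ on $\frac32B^x$. The interior estimate for Poisson's equation and the Poincar\'e inequality then give
\[
|\nu_x(v)-v(x)|\le CR_x\Big(R_x^{-d}\int_{2B^x}|\nabla v|^2\Big)^{1/2}+C\bd(x)v(x).
\]
Multiply by $Vv$ and use $RV=\sqrt{\kappa\eta}\sqrt V$. By Fubini's theorem and \eqref{eq:slow},
\[
\int_\An Vv\,|\nu_x(v)-v(x)|\,dx\le C\int_{B_r}\bd\,(|\nabla v|^2+V_rv^2).
\]

Substituting the four estimates into \eqref{eq:id} proves the proposition.
\end{proof}

\subsection{The proof of parts (A) of Theorem \ref{thm:e}}
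Put $a=1-C_0\bd$. We may assume $a\ge\frac12$. Let $P$ vanish on $[0,t_0]$ and solve
\[
P'+\frac{d-1}tP+\frac{P^2}a=aV,\qquad t>t_0.
\]
It is positive and bounded on $(t_0,\infty)$. Let $P_r$ solve the same problem with $V_r$ in place of $V$. Then $0\le P_r\le P$ and $(P-P_r)'\le V-V_r$ for $t>t_0$. By Lemma \ref{lem:ode}(a),
\begin{equation}\label{eq:layer}
P(r)-P_r(r)\le3R(r)V(r/2)\le C\delta(r/2)p(r/2).
\end{equation}
The divergence of the field $v^2P_r(|x|)\,x/|x|$ equals
\[
(aV_r-P_r^2/a)v^2+2P_rv\,\nabla v\cdot x/|x|\le a(|\nabla v|^2+V_rv^2).
\]
So Proposition \ref{prop:en} yields $\mathcal D(u)\ge P_r(r)\int_{\partial B_r}u^2$. Let $m(r)$ be the mean of $u^2$ over $\partial B_r$. It is locally Lipschitz, since $u^2$ is subharmonic. From $\Delta u^2\ge2|\nabla u|^2$ we conclude that
\begin{equation}\label{eq:carl}
m'(r)\ge2P_r(r)m(r).
\end{equation}

To compare $P$ with $p$, put $H=t^{d-1}yy'$ and $F=t^{d-1}y'^2/P$. Then
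\[
F'=t^{d-1}\Big(\frac{2Vyy'}P-\frac{aVy'^2}{P^2}+\frac{y'^2}a\Big)\le\frac{t^{d-1}(Vy^2+y'^2)}a=\frac{H'}a.
\]
Thus $D=(F-H)/(t^{d-1}y^2)$ satisfies the hypothesis of Lemma \ref{lem:ode}(d), with $t_1=4t_0$ and $b=2C_0\bd(p^2+V)$. Moreover,
\[
P=pH/F\ge p(2-F/H)=p-D.
\]
Lemma \ref{lem:ode}(d),(e) and \eqref{eq:layer} now give
\[
\int_{4t_0}^\rho P_r(r)\,dr\ge\log y(\rho)-C\Err(\rho)-O(1).
\]
For a fixed $r_1\ge4t_0$, integration of \eqref{eq:carl} shows that
\begin{equation}\label{eq:grow}
\sqrt{m(\rho)}\ge c\sqrt{m(r_1)}\;y(\rho)e^{-C\Err(\rho)},\qquad\rho\ge r_1,
\end{equation}
where $c>0$ is independent of $u$ and $E$.

For the assertion about functions, apply \eqref{eq:grow} to $u^+$, with $r_1$ so large that $m(r_1)>0$. For harmonic measure, extend $\omega(\cdot,\partial B_\rho;B_\rho\setminus E)$ by zero on $E$ and let $u$ be its upper semicontinuous regularization. This function is subharmonic in $B_\rho$, is at most $1$, and vanishes quasi-everywhere on $E$. Apply \eqref{eq:grow} at radii increasing to $\rho$, with $r_1=4t_0$, and use $m(r_1)\ge u(0)^2$. \qed

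\section{A subharmonic function: parts (B) of Theorem \ref{thm:e}}\label{sec:con}
In all constructions we replace $\eps$ by its left-continuous version. This strengthens recurrence and does not change $y$, $\Err$ or $\eps_\infty$. Thus $\eps$ is upper semicontinuous.

\subsection{Turning the Laplacian into zeros}
In this subsection $(\eps,R)$ is any admissible pair. Let $v\ge0$ be continuous and subharmonic in $\R^d$. A \emph{test measure} is a compactly supported probability measure $\mu=\nu+f\,dz$, where $\nu\ge0$ is carried by $Z_v$ and $f\ge0$ is bounded. For $\gamma>0$ put
\[
J_\gamma(\mu)=I(\mu)+\frac{c_d}\gamma\int f^2.
\]
Dilation by $r$ turns the inequality $J_\gamma<k(s)$ into $J_{\gamma/r^2}<k(sr)$. Call a point $x$ \emph{good} if there are $\gamma>0$ and a test measure $\mu$ supported in $B^x$ with
\[
\Delta v\ge\gamma v\ \text{ in }B^x,\qquad J_\gamma(\mu)<k(\eps(x)R_x).
\]

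\begin{lem}\label{lem:dust}
If $v(0)=1$ and every point is good, then there is a continuous subharmonic function $u$ with $0\le u\le v$, $u(0)=1$, and a recurrent zero set.
\end{lem}

\begin{proof}
Given $x,\gamma,\mu$, choose a compact neighbourhood $N\subset B^x$ of $\supp\mu$ and a number $J$ with $J_\gamma(\mu)<J<k(\eps(x)R_x)$. For $x'$ near $x$ we still have $N\subset B^{x'}$ and $J<k(\eps(x')R_{x'})$. By compactness we obtain a sequence $(\gamma_i,\mu_i,N_i,J_i)$ which serves all points, with the family $\{N_i\}$ locally finite. It suffices to arrange that each $Z_u\cap N_i$ carries a probability measure of energy less than $J_i$.

Let $\tau_i>0$ be small numbers, to be fixed below. By Vitali's theorem, almost all of $\{v>0\}\setminus\{0\}$ is covered by disjoint closed balls $D_j=\overline B(z_j,r_j)$ contained in this set, such that
\[
D_j\cap\supp\mu_i\ne\emptyset\quad\Longrightarrow\quad D_j\subset N_i,\quad r_j\le\tau_i,\quad\max_{D_j}v\le(1+\tau_i)\min_{D_j}v.
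\]
Discard the balls that meet none of the supports. Let $\Gamma_j$ be the largest $\gamma_i$ for which $D_j$ meets $\supp\mu_i$, and let $b_j$ be normalized Lebesgue measure on $D_j$. Set
\[
m_j=c_d^{-1}\Gamma_j|D_j|\min_{D_j}v,\qquad\phi_j(z)=m_j\big(k(|z-z_j|)-U^{b_j}(z)\big).
\]
Then $\phi_j\ge0$, $\phi_j=0$ off $D_j$, and $\Delta\phi_j\le c_dm_jb_j\le(\Delta v)|_{D_j}$. So for any locally finite selection of the balls,
\[
u=\Big(v-\sum_{j\text{ selected}}\phi_j\Big)^+
\]
is continuous and subharmonic, with $u\le v$ and $u(0)=1$. Define $a_j\in(0,r_j)$ by
\[
k(a_j)=U^{b_j}(z_j)+m_j^{-1}\max_{D_j}v.
\]
Since $U^{b_j}$ is largest at $z_j$, the function $u$ vanishes on $\overline B(z_j,a_j)$ for every selected $j$. Let $\sigma_j$ be normalized surface measure on the boundary of this ball. Then $I(\sigma_j)=k(a_j)$, and $U^{\sigma_j}=U^{b_j}$ off $D_j$.

Fix $i$ and write $\mu_i=\nu+f\,dz$. Let $f_j$ be the mean of $f$ on $D_j$, and let $\bar f$ equal $f_j$ on each $D_j$ and $f$ elsewhere. The probability measure
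\[
\mu'=\nu+f\mathbf 1_{Z_v}dz+\sum_jf_j|D_j|\sigma_j
\]
is carried by $N_i$. Replacing $b_j$ by $\sigma_j$ changes only the diagonal terms of the energy, and $U^{b_j}(z_j)-I(b_j)\le Cr_j^{2-d}$. Therefore
\begin{align*}
I(\mu')&=I(\nu+\bar f\,dz)+\sum_jf_j^2|D_j|^2\big(k(a_j)-I(b_j)\big)\\
&\le I(\nu+\bar f\,dz)+\Big(\frac{c_d(1+\tau_i)}{\gamma_i}+C\tau_i^2\Big)\int f^2.
\end{align*}
As $\tau_i\to0$ we have $\bar f\to f$ in $L^d$, uniformly over all possible families of balls. Indeed, this is clear for continuous functions, and averaging is a contraction. So the potentials converge uniformly on $N_i$, and the right-hand side tends to $J_{\gamma_i}(\mu_i)$. We can thus fix each $\tau_i$ in advance so that $I(\mu')<J_i$.

This strict inequality persists if we keep a large finite number of the terms $\sigma_j$ and renormalize. Select, for every $i$, the finitely many balls that were kept. The selection is locally finite, and the lemma follows.
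\end{proof}

Let $I_0>0$ be the energy of normalized Lebesgue measure on $B_1$.

\begin{lem}\label{lem:good}
There is $\Lambda_0=\Lambda_0(d,\eps(0))\ge1$ such that $x$ is good if $\Delta v\ge\gamma v$ in $B^x$ and either
\[
\text{(a) }\ \gamma\ge\Lambda_0R_x^{-2},\qquad\text{or}\qquad\text{(b) }\ I_0\eta(x)<\tfrac12\ \text{ and }\ \gamma\ge(1+2I_0\eta(x))V(x).
\]
\end{lem}

\begin{proof}
Rescale $B^x$ to $B_1$. For (a), choose $\eps(0)<r<r'<1$ and let $\mu$ be normalized Lebesgue measure on $\{r\le|z|\le r'\}$. Then $I(\mu)\le k(r)<k(\eps(0))$, so $J_{\Lambda_0}(\mu)<k(\eps(0))$ for large $\Lambda_0$.

For (b), take normalized Lebesgue measure on $B_r$ and let $r\uparrow1$. Then $J_\gamma$ tends to
\[
I_0+\frac\kappa\gamma\le I_0+\frac1{\eta(1+2I_0\eta)}<\frac1\eta=k(\eps(x)).\qedhere
\]
\end{proof}

\subsection{The function}
Assume again that $\eps_\infty<s_d$, with $t_0$ and $\bd$ as in Section \ref{sec:low}. Put
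\[
V_+(t)=\begin{cases}\Lambda_0R(0)^{-2}+2V(0),&t<4t_0,\\(1+2I_0\bd(t))\,V(t-2R(t)),&t\ge4t_0.\end{cases}
\]
Let $y_+$ solve \eqref{eq:y} with $V_+$ in place of $V$, and let $v(x)=y_+(|x|)$. Points with $|x|<t_0$ are good by Lemma \ref{lem:good}(a). The other points are good by (b), because $|z|-2R_z\le|x|$ and $\eta(x)\le\bd(z)$ for $z\in B^x$. Lemma \ref{lem:dust} gives a function $u$ with $M_u\le y_+$. It remains to estimate $y_+$.

The difference $D=y_+'/y_+-p$ satisfies $(t^{d-1}y^2D)'=t^{d-1}y^2(V_+-V-D^2)$. Since $V_+\ge V$, Lemma \ref{lem:ode}(d) gives
\[
\log y_+(\rho)-\log y(\rho)\le\int_{4t_0}^\rho(V_+-V)g+O(1).
\]
In the integral of $V_+g$ substitute $s=t-2R(t)$. Here $s\ge t/2\ge2t_0$, and $R'\le R/t$ implies $dt/ds\le1+C\bd(s)$. By Lemma \ref{lem:ode}(b),(c),
\[
\log\frac{g(t)}{g(s)}\le2R(t)\Big(\frac3s+\sqrt{V(s/2)}\Big)\le C\bd(s).
\]
Hence $\int_{4t_0}^\rho V_+g\le\int_{2t_0}^\rho(1+C\bd)Vg$. Lemma \ref{lem:ode}(e) now shows that $\log y_+\le\log y+C\Err+O(1)$. Together with \eqref{eq:two}, this completes the proof of Theorem \ref{thm:e}. \qed

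\section{Theorems \ref{thm:f} and \ref{thm:m} when $\eps_\infty>0$}\label{sec:pos}
Let $X$ be Brownian motion with generator $\Delta$, and let $T_E$ be its hitting time of $E$.

\subsection{The constant, and parts (A)}
Let $E$ be $(s,1)$-recurrent and $x\in\R^d$, and choose $\nu_x$ as in Proposition \ref{prop:en}. Its Green potential in $B(x,2)$ is at most $2+k(s)$ everywhere and at least $k(1)-k(2)$ at $x$. So $X$, started at $x$, meets $E$ before leaving $B(x,2)$ with probability at least $c(d,s)>0$. It therefore meets $E$ within a fixed time with probability at least $c(d,s)/2$. By the Markov property,
\begin{equation}\label{eq:tail}
\mathbb P_x(T_E>t)\le C_1e^{-c_1t},
\end{equation}
where $C_1,c_1>0$ depend only on $d$ and on a lower bound for $s$. We also see that $W_s(2)<1$.

Lemmas \ref{lem:dust} and \ref{lem:good}(a), applied to $v=\exp(\sqrt{\Lambda_0}\,x_1)$, give $W_s(L)\ge\exp(-\sqrt{\Lambda_0}L)$. The strong Markov property gives $W_s(L+L')\le W_s(L)W_s(L')$. By Fekete's lemma, $\lambda_d(s)$ exists, lies in $(0,\infty)$, and
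\begin{equation}\label{eq:fek}
W_s(L)\ge e^{-\lambda_d(s)L}\qquad\text{for all }L>0.
\end{equation}
The function $\lambda_d$ is non-decreasing. Put $\lambda_-=\sup_{s<\eps_\infty}\lambda_d(s)$.

We shall prove the theorems with $\lambda_-$ in place of $\lambda_d(\eps_\infty)$. This suffices: part (B) for the constant pair $(\eps_\infty,1)$ then gives $\lambda_d(\eps_\infty)\le\lambda_-$, so the two numbers agree.

For parts (A) we use concentric layers, as in \cite{CO,G}. Fix $L$, $s<\eps_\infty$, and $b>1$ with $bs<\eps_\infty$. Let $E$ be $(\eps,R)$-recurrent. If $|x|$ is large, then $R_z/R_x$ is close to $1$ on $B(x,(L+1)bR_x)$. So $E\cup\{z:|z-x|\ge LbR_x\}$ is recurrent for the constant pair $(s,bR_x)$.

Take $\rho_0$ large and $\rho_{n+1}=\rho_n+LbR(\rho_n)$. From any point of $\partial B_{\rho_n}$, the probability of reaching $\partial B_{\rho_{n+1}}$ before meeting $E$ is then at most $W_s(L)$. Consequently $W(\rho_n)\le W_s(L)^n$, and $M_u(\rho_0)\le W_s(L)^nM_u(\rho_n)$ for every subharmonic $u\ge0$ vanishing on $E$. Also $\int_{\rho_n}^{\rho_{n+1}}dt/R\le Lb$. Letting $L\to\infty$, $b\downarrow1$ and $s\uparrow\eps_\infty$ proves both parts (A).

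\subsection{Building blocks}
The next lemma shows that a small surplus of Laplacian makes up for a small deficit of capacity.

\begin{lem}\label{lem:gain}
For every $\theta>0$ there are $s\in[\eps_\infty/2,\eps_\infty)$ and $s'>\eps_\infty$ with the following property. If $\mathcal C(Z_v\cap B(x,r))>sr$, then some test measure $\mu$ supported in $B(x,r)$ has $J_{\theta/r^2}(\mu)<k(s'r)$.
\end{lem}

\begin{proof}
Rescale the ball to $B_1$. Fix a normalized Lebesgue measure $\beta$ on a closed shell in $B_1$, of volume $S$, with $I(\beta)<k(\eps_\infty)$. Take a probability measure $\nu$ on a compact subset of $Z_v\cap B_1$ with $I(\nu)<k(s)$. Energy is convex on probability measures, so
\[
J_\theta\big((1-t)\nu+t\beta\big)\le(1-t)k(s)+tI(\beta)+\frac{c_dt^2}{\theta S}.
\]
For $s=\eps_\infty$ and a small fixed $t>0$, the right-hand side is less than $k(\eps_\infty)$. By continuity it is less than $k(s')$ when $s$ and $s'$ are close to $\eps_\infty$.
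\end{proof}

Put $\Lambda=2\Lambda_0$. By Harnack's inequality and the gradient estimate, there is $a\in(0,\frac1{10})$ such that every non-negative solution of $\Delta h=\Lambda h$ in $B_1$ satisfies $h\ge\frac56h(0)$ in $B_{4a}$.

\begin{lem}\label{lem:block}
There is $A=A(d,\eps_\infty)$ with the following property. Let $s\in[\eps_\infty/2,\eps_\infty)$ and $0<\theta<1$. Then there are an $(s,1)$-recurrent set $F$, a point $\zeta$ with first coordinate $\ell\ge100$, a number $K$ with $\log K\le(\lambda_-+2A\theta)\ell$, and a continuous compactly supported $f:\R^d\to[0,K]$ such that:
\begin{itemize}
\item[(i)] $f\ge2$ on $B_{4a}$;
\item[(ii)] $f=0$ outside $\{-1<x_1<\ell+1\}$, and on $F\cap\{2\le x_1\le\ell-2\}$;
\item[(iii)] off $\overline B(\zeta,a)$ we have $\Delta f\ge\theta f$, and also $\Delta f\ge\Lambda f$ where $x_1<10$ or $x_1>\ell-10$.
\end{itemize}
\end{lem}

\begin{proof}
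Let $L$ be large, let $X$ start at $0$, and let $\tau$ be its exit time from $B_L$. By \eqref{eq:fek} at radius $L+1$, there is an $(s,1)$-recurrent set $F$ which $X[0,\tau]$ misses with probability at least $\frac12e^{-\lambda_-(L+1)}$. Replace $F$ by the union of the closed cubes of a fine grid that meet it. If the grid is fine enough, the probability drops by at most a half, and the cubes have diameter less than $\frac12$.

We restrict this event four times.
\begin{enumerate}
\item By \eqref{eq:tail}, for a suitable $A=A(d,\eps_\infty)$ we may require $\tau\le AL$, losing at most a half.
\item After rotating $F$, we may require that the first coordinate of $X_\tau$ is at least $L-1$.
\item The sets $S_j=\{|x_1-20j|<10\}\cup\{|x_1-L+20j|<10\}$, $1\le j\le\sqrt L$, are disjoint. So each remaining path spends time at most $2A\sqrt L$ in one of them before $\tau$. We require this for one fixed $j$, and put $\alpha=20j$ and $\alpha'=L-20j$.
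\item We require that the first visit to $\{x_1=\alpha'\}$ lies in one fixed ball $\overline B(z',a)$ with $z'_1=\alpha'$.
\end{enumerate}
By the pigeonhole principle, the choices in the last three restrictions can be made so that each costs at most a power of $L$. The remaining event has probability at least $L^{-C}e^{-\lambda_-L}$.

Let $Q=\Lambda$ on $S_j$ and $Q=\theta$ elsewhere. Let $F'$ be the union of $\{x_1\ge\alpha'+1\}$ and those cubes of $F$ that meet $\{\alpha+2\le x_1\le\alpha'-2\}$. With $T$ the hitting time of $\overline B(z',a)$, define
\[
h(x)=\mathbb E_x\Big[\exp\Big(-\int_0^TQ(X_t)\,dt\Big);\ T<T_{F'}\Big].
\]
By the Feynman--Kac formula, $\Delta h=Qh$ off $F'\cup\overline B(z',a)$. All boundary points satisfy the cone condition. So $h$ is continuous on $\R^d$, vanishes on $F'$, and satisfies $\Delta h\ge Qh$ off $\overline B(z',a)$. Also $0\le h\le1$, and $h\to0$ at infinity because $Q\ge\theta$. The event above shows that
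\[
h(0)\ge\exp\big(-(\lambda_-+A\theta)L-O(\sqrt L)\big).
\]

Let $m=h(z)$ be the maximum of $h$ on $\{x_1=\alpha\}$. Since $\Lambda\ge1$, the function
\[
m\,\frac{\cosh\big((x_1-\alpha+1)^+\big)}{\cosh1}
\]
is a supersolution of $\Delta h=Qh$ in $\{x_1<\alpha\}$, and so it dominates $h$ there. Hence $h\le\frac23m$ for $x_1\le\alpha-1$, and in particular $m\ge h(0)$. By the choice of $a$, we have $h\ge\frac56m$ on $B(z,4a)$. Now take
\[
f(x)=\frac{12}m\Big(h(z+x)-\frac23m\Big)^+,\qquad K=\frac{12}m,\qquad\zeta=z'-z,
\]
and translate $F$ by $-z$. Properties (i)--(iii) hold. Since $\ell\ge L-40\sqrt L$, so does the bound on $K$ when $L$ is large.
\end{proof}

\subsection{Joining the blocks: parts (B)}
For $j\ge1$ put $\theta_j=1/(j+1)$. Take $s_j,s_j'$ from Lemma \ref{lem:gain}, and then $F_j,\zeta_j,\ell_j,K_j,f_j$ from Lemma \ref{lem:block}. Choose $0<\xi_j<1/(100j)$ with $(1+2\xi_j)\eps_\infty<s_j'$. Given a point $z_0=(\alpha_0,0,\dots,0)$ and a sequence $j(n)$, $n\ge0$, define
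\[
r_n=(1-\xi_{j(n)})R(|z_n|),\qquad z_{n+1}=z_n+r_n\zeta_{j(n)},\qquad
v_n(x)=f_{j(n)}\Big(\frac{x-z_n}{r_n}\Big)\prod_{i<n}K_{j(i)}.
\]
The first coordinate $\alpha_n$ of $z_n$ is at least $\alpha_0+nR(0)$.

Since $R(t)=o(t)$ and $f_j$ has compact support, there is a number $L_j>0$ with the following property. If $j(n)=j$ and $|z_n|\ge L_j$, then
\begin{equation}\label{eq:fit}
r_n\le R_x\le(1+2\xi_j)r_n,\qquad\eps(x)R_x<s_j'r_n
\end{equation}
for $x=z_{n+1}$ and for every $x$ such that $B^x$ meets $\supp v_n$. Take $\alpha_0=L_1$. Let $j(n)\to\infty$ so slowly that $\alpha_0+nR(0)\ge L_{j(n)}$ and $\log K_{j(n)}=o(n)$. Then \eqref{eq:fit} holds for all $n$, and $0.99\le r_{n+1}/r_n\le1.02$.

To connect the chain to the origin, let $v_{-1}$ be the continuous function which equals $1$ on $\overline B(z_0,ar_0)$, vanishes outside $B_{\alpha_0+r_0}$, and solves $\Delta v_{-1}=\Lambda R(0)^{-2}v_{-1}$ in between. Put
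\[
v=\max_{n\ge-1}v_n.
\]
The maximum is locally finite, and $v(0)>0$. The function $v_n$ fails to be a subsolution only on a small closed ball about $z_{n+1}$. By (i), $v_{n+1}>v_n$ on a neighbourhood of that ball. Thus $v$ is locally a maximum of subsolutions, and in particular it is subharmonic.

We check that every point $x$ is good. If $B^x$ meets no $\supp v_n$ with $n\ge0$, then Lemma \ref{lem:good}(a) applies. Otherwise fix such an $n$ and put $j=j(n)$.
\begin{itemize}
\item Suppose that $\alpha_n+4r_n\le x_1\le\alpha_{n+1}-4r_n$. In $B^x$ we have $v=v_n$ and $\Delta v\ge\theta_jr_n^{-2}v$, and $v$ vanishes on $(z_n+r_nF_j)\cap B(x,r_n)$. So $x$ is good by Lemma \ref{lem:gain} and \eqref{eq:fit}.
\item Otherwise $B^x$ lies within distance $6r_n$ of $\{x_1=\alpha_n\}$ or of $\{x_1=\alpha_{n+1}\}$. By (iii), $\Delta v\ge\frac12\Lambda R_x^{-2}v$ in $B^x$, and Lemma \ref{lem:good}(a) applies.
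\end{itemize}
Lemma \ref{lem:dust} gives a function $u\le v/v(0)$ with $u(0)=1$ and a recurrent zero set.

Finally, let $\alpha_N\le\rho<\alpha_{N+1}$. Only the functions $v_n$ with $n\le N+1$ can be non-zero on $\overline{B_\rho}$. Therefore
\[
\log M_u(\rho)\le\sum_{n=0}^{N+1}\log K_{j(n)}+O(1)\le(\lambda_-+o(1))\sum_{n<N}\ell_{j(n)}.
\]
By \eqref{eq:fit},
\[
\int_{\alpha_n}^{\alpha_{n+1}}\frac{dt}{R(t)}\ge\frac{r_n\ell_{j(n)}}{R(|z_{n+1}|)}\ge\frac{\ell_{j(n)}}{1+2\xi_{j(n)}}.
\]
Hence $\log M_u(\rho)\le(\lambda_-+o(1))\int_0^\rho dt/R$. With \eqref{eq:two}, this proves both parts (B). \qed

\section{Appendix: the radial equation}
\begin{proof}[Proof of Lemma \ref{lem:ode}]
(a) For $b>1$, the function $p_b(t)=p(bt)/b$ vanishes at $0$ and satisfies
\[
p_b'+\frac{d-1}tp_b+p_b^2\le V(bt)\le V(t).
\]
So $t^{d-1}\exp\big(\int_0^t(p+p_b)\big)(p_b-p)$ is non-increasing, and $p_b\le p$. Thus $p/t$ is non-increasing. This gives $\log y=\int_0^tp\ge tp/2$. It also gives $p'\le p/t$, that is, $V\le p^2+dp/t$. Considering separately $p\ge\sqrt V$ and $p<\sqrt V$, we get $V\le p(\sqrt V+d/t)$. Hence $RV\le C\delta p$.

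(b) On $(t/2,t]$ we have $p'+p^2\le V(t/2)$. The function $\tau\mapsto\sqrt{V(t/2)}+(\tau-t/2)^{-1}$ satisfies the reverse inequality and tends to infinity at $t/2$. So it dominates $p$.

(c) The function $q=tp$ satisfies
\begin{equation}\label{eq:q}
tq'=t^2V-q(q+d-2).
\end{equation}
Dividing by $t(q+d-2)$ gives the identity. Since $g=t/(q+d-2)$, it follows that $(\log g)'=1/t+p-Vg$.

(d) The function $Z=t^{d-1}y^2/g$ has $Z'=t^{d-1}y^2(V+g^{-2})$. So $-(1/Z)'\ge t^{1-d}y^{-2}$, and
\[
\int_t^\infty\frac{dr}{r^{d-1}y(r)^2}\le\frac{g(t)}{t^{d-1}y(t)^2}.
\]
Integrate the hypothesis from $t_1$ to $r$, divide by $r^{d-1}y(r)^2$, integrate in $r$, and apply Fubini's theorem.

(e) By (c), the bound $pg\le1$, and (a),
\[
\int_{t_0}^\rho(p^2+V)g\le2\log y(\rho)+\log(2\log y(\rho)+d)+O(1)\le4\int_{t_0}^\rho p+O(1)
\]
for all $\rho\ge t_0$. The non-increasing weight $\bd$ is a superposition of indicators of initial intervals, so it may be inserted on both sides. Finally, $\bd(t)p(t)\le2\delta(t/2)p(t/2)$ for $t\ge2t_0$, whence $\int_{t_0}^\rho\bd p\le4\Err(\rho)+O(1)$.
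\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use parts (a) and (c) of Lemma \ref{lem:ode}, and keep the notation $q=tp$.

(i) From $t^2V\le q^2+dq$ we get $q\to\infty$ and $\sqrt V\le(1+o(1))p$. Hence
\[
Vg\le(1+o(1))\sqrt V\le(1+o(1))p.
\]
By (c), $\int_1^\rho Vg\ge\log y(\rho)-O(1)$. So $\int_1^\rho\sqrt V=(1+o(1))\log y(\rho)$.

(ii) For large $t$ and for $q$ outside a given neighbourhood of $\alpha$, the right-hand side of \eqref{eq:q} has the sign of $\alpha-q$ and is bounded away from zero. Thus $q\to\alpha$, and Theorem \ref{thm:m} applies.

(iii) We have $\int_0^\rho Vg=\log y(\rho)+\log(1+q(\rho)/(d-2))$, which lies between $\log y(\rho)$ and $3\log y(\rho)$. By (a), $\sqrt V\le p+d/t\le3/g$, so $Vg\le3\min\{\sqrt V,tV\}$. Conversely, considering $p\ge\sqrt V$ and $p<\sqrt V$ gives $\min\{\sqrt V,tV\}\le p+(d-1)Vg$. This proves the first assertion. If $t^2V\to0$, then $q\le t^{2-d}\int_0^tV(r)r^{d-1}dr\to0$, and so $Vg=(d+o(1))t\varphi^2$.

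(iv) For $d=2$ the function $ty'$ is increasing, so $y(\rho)\ge y'(1)\log\rho$. Also
\[
\sqrt2\,\varphi=\sqrt V\le\tfrac12(p+V/p)=p+\tfrac12(\log q)'.
\]
Integrate and use $q\le2\log y$.
\end{proof}

\end{document}
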